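\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ks}{\kappa_\star}
\newcommand{\Us}{U_\star}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{A short construction of resonance-induced nonlinear bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing cubic nonlinear Schr\"odinger / Gross--Pitaevskii equation (NLS/GP) on the line, with a compactly supported potential $V$. Turner and Weinstein proved that a branch of nonlinear bound states bifurcates from each simple, non-zero, purely imaginary pole or zero of a reflection coefficient of $H_V=-\partial_x^2+V$. We give a short proof of their theorem. We write the soliton as a rational deformation of an exponential, by a formula which is the same whether the exponential grows or decays. The nonlinear problem is then a regular perturbation of the linear one. A single $2\times2$ implicit function argument treats bound states, scattering resonances and transmission resonances together, and it delivers the solution on the whole line with exact formulas for the soliton centers.
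\end{abstract}

\maketitle

\section{Introduction}

This article concerns standing waves of the focusing nonlinear Schr\"odinger / Gross--Pitaevskii equation (NLS/GP) in one space dimension,
\begin{equation}\label{eq:nls}
 i\partial_t\Psi=H_V\Psi-|\Psi|^2\Psi,\qquad H_V=-\partial_x^2+V(x).
\end{equation}
Throughout, $V\in L^1(\R)$ is real-valued and vanishes outside $[-b,b]$. Solutions of ordinary differential equations are understood to be $C^1$, to have a locally absolutely continuous derivative, and to satisfy the equation almost everywhere.

\subsection{Nonlinear bound states}
A nonlinear bound state is a non-zero solution $\Psi=e^{-iEt}\psi(x)$ of \eqref{eq:nls} with a localized profile. For real $\psi$ this means
\begin{equation}\label{eq:stat}
 -\psi''+V\psi-\psi^3=E\psi,\qquad \psi\in H^1(\R).
\end{equation}
When $V=0$ and $E<0$, equation \eqref{eq:stat} is solved by the translates of the soliton
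\begin{equation}\label{eq:sol}
 \mathcal S(x;E)=\sqrt{-2E}\,\sech\big(\sqrt{-E}\,x\big),\qquad\text{which satisfies}\qquad
 (\mathcal S')^2+\tfrac12\mathcal S^4+E\mathcal S^2=0 .
\end{equation}
Our proof rests on a different way of writing these translates. For real $\lambda\ne0$, $c\neq0$ and $\eps$, let
\begin{equation}\label{eq:T}
 T(y;\lambda,c,\eps)=\frac{c\,e^{\lambda y}}{1+\dfrac{\eps c^2}{8\lambda^2}\,e^{2\lambda y}} .
\end{equation}
At $\eps=0$ this is the exponential $ce^{\lambda y}$. The values of $T$ and $\partial_yT$ at $y=0$ are rational functions of $(\lambda,c,\eps)$, regular at $\eps=0$.

\begin{lem}[Solitons as deformed exponentials]\label{lem:T}
For $\eps>0$, and for either sign of $\lambda$,
\begin{equation}\label{eq:TS}
 \sqrt\eps\;T(y;\lambda,c,\eps)=\sgn(c)\,\mathcal S(y-y_0;-\lambda^2),\qquad
 y_0=-\frac1\lambda\log\frac{\sqrt\eps\,|c|}{2\sqrt2\,|\lambda|}.
\end{equation}
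\end{lem}

\begin{proof}
Put $z=e^{\lambda(y-y_0)}=\sqrt\eps\,|c|\,e^{\lambda y}/(2\sqrt2\,|\lambda|)$. Both sides equal $\sgn(c)\,2\sqrt2\,|\lambda|\,z/(1+z^2)$.
\end{proof}

\subsection{Bifurcation from linear scattering data}
Rose and Weinstein \cite{RW} showed that nonlinear bound states bifurcate from the eigenvalues of $H_V$, and raised the question whether resonances can play a similar role. Variational and numerical evidence that an attractive nonlinearity turns resonances into bound states was given in \cite{MCMB}. Turner and Weinstein \cite[Theorem~4.1]{TW} proved that a branch issues from every simple pole and every simple zero of a reflection coefficient on the punctured imaginary axis. Their sequel \cite{TW2} quotes this theorem and studies the stability of the branches. We know of no proof other than the original one.

That proof has four steps. The problem is first reduced to $[-b,b]$, with square-root boundary conditions whose signs depend on the type of resonance and on its half plane. The derivative of a shooting function is then computed by a Green's identity, and the implicit function theorem is applied in each case. Next, a soliton is attached at each end, by choosing a flank, solving for the center, and checking that the derivatives agree. Finally the centers are located by asymptotic matching.

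{\it We prove the same theorem by replacing the two exponential tails of the linear mode with their deformations \eqref{eq:T}, and matching Cauchy data at one point. There are no square-root boundary conditions, no separate cases, and no Green's identity. The tails are solitons from the outset, so no subsequent gluing is needed, and their centers are read off from \eqref{eq:TS}.}

We retain from \cite{TW} the scaling $\psi=\sqrt\eps\,u$ and the use of shooting with the implicit function theorem. Joining soliton tails across a defect is an older technique; see \cite{CMR,JW,MJS,WMK}. Formula \eqref{eq:T} is also classical. It is Hirota's form of the soliton \cite{Hirota}, and it is an explicit instance of parametrizing an invariant manifold so that the flow on it becomes linear \cite{CFL}. Our contribution is to use it for growing as well as decaying tails, with its coefficient $c$ as the unknown in place of the divergent soliton center.

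\subsection{An illustrative example}
The mechanism is already visible for $V=\alpha\delta(x)$, $\alpha\ne0$; compare \cite{TW,WMK}. By Lemma~\ref{lem:T}, the function $\psi(x)=\sqrt\eps\,T(|x|;-\kappa,1,\eps)$ decays and solves the equation for $x\neq0$, with $E=-\kappa^2$, whatever the sign of $\kappa$. The jump condition $\psi'(0^+)-\psi'(0^-)=\alpha\psi(0)$ reads
\[
 2\kappa\,\frac{8\kappa^2-\eps}{8\kappa^2+\eps}+\alpha=0 .
\]
At $\eps=0$ this equation has the simple root $\ks=-\alpha/2$, which therefore persists for small $\eps$. The root represents an eigenvalue if $\alpha<0$ and a scattering resonance if $\alpha>0$, but the computation is the same in both cases.

\subsection{Outline of the article}
Section~\ref{sec:scat} fixes the scattering notation. The theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:scen} derives the $L^2$ thresholds of the branches, and Section~\ref{sec:disc} comments on the scope of the method.

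\section{Some scattering theory}\label{sec:scat}

We use the notation of \cite{TW}; see \cite{DT} for background. The Jost solutions $f_\pm(x,k)$ are the solutions of $H_Vf=k^2f$ which equal $e^{\pm ikx}$ for $\pm x\ge b$. They are entire in $k$, and real when $k$ is purely imaginary. With $W[f,g]=fg'-f'g$, set
\[
 w(k)=W[f_-(\cdot,k),f_+(\cdot,k)],\qquad
 s_\pm(k)=W[f_+(\cdot,\mp k),f_-(\cdot,\pm k)],\qquad
 r_\pm(k)=\frac{s_\pm(k)}{w(k)} .
\]
The functions $r_\pm$ are the reflection coefficients. Zeros of $w$ in the upper and lower half planes are called \emph{bound state poles} and \emph{scattering resonance poles}, respectively. Zeros of $s_\pm$ are called \emph{transmission resonances}.

For $k\neq0$, a non-zero solution cannot be a multiple of both $e^{ikx}$ and $e^{-ikx}$ on a half line, so $w(k)$ and $s_\pm(k)$ do not vanish together. The non-zero poles and zeros of $r_\pm$ are therefore the zeros of $w$ and of $s_\pm$, with the same orders. Moreover $s_+(k)=s_-(-k)$, so a zero $k$ of $s_+$ is the same thing as a zero $-k$ of $s_-$, with the same order, energy and mode. It is thus enough to consider the zeros of $m$, where
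\begin{equation}\label{eq:m}
 (m,\sigma)=(w,+1)\qquad\text{or}\qquad(m,\sigma)=(s_-,-1).
\end{equation}
Since $f_-(x,\pm i\kappa)=e^{\pm\kappa x}$ for $x\le-b$, evaluating the Wronskians at $x=-b$ gives, for both choices,
\begin{equation}\label{eq:wr}
 f_+'(-b,i\kappa)-\sigma\kappa\,f_+(-b,i\kappa)=\sigma\,e^{\sigma\kappa b}\,m(i\kappa).
\end{equation}

If $m(i\ks)=0$ with $\ks\in\R\setminus\{0\}$, a corresponding \emph{mode} $\Us$ is any non-zero real multiple of $f_+(\cdot,i\ks)$. By \eqref{eq:wr},
\begin{equation}\label{eq:mode}
 \Us(x)=\begin{cases} c_\star\,e^{\sigma\ks(x+b)}, & x\le -b,\\ a\,e^{-\ks(x-b)}, & x\ge b,\end{cases}
 \qquad c_\star=\Us(-b),\quad a=\Us(b).
\end{equation}
Neither $a$ nor $c_\star$ is zero, because $\Us\not\equiv0$.

\section{Nonlinear bound states from bound states and resonances of \texorpdfstring{$H_V$}{HV}}\label{sec:main}

The substitution $\psi=\sqrt\eps\,u$ turns the equation in \eqref{eq:stat} into
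\begin{equation}\label{eq:ode}
 -u''+Vu-\eps u^3=Eu .
\end{equation}
The nonlinear boundary value problem of \cite{TW} consists of \eqref{eq:ode} on $[-b,b]$ and the conditions
\begin{equation}\label{eq:bc}
 (u')^2+\tfrac\eps2u^4+Eu^2=0\qquad\text{at } x=\pm b .
\end{equation}

\subsection*{Bifurcation theorem}
Let $\ks\in\R\setminus\{0\}$, let $i\ks$ be a simple zero of $m$, with $(m,\sigma)$ as in \eqref{eq:m}, and let $\Us$ be a corresponding mode. By Section~\ref{sec:scat}, this covers every simple pole and every simple zero of $r_+$ or $r_-$ on $i\R\setminus\{0\}$.

\begin{thm}[Turner and Weinstein {\cite[Theorem~4.1]{TW}}]\label{thm:main}
There is $\eps_0>0$ with the following properties.
\begin{enumerate}
\item For $0\le\eps<\eps_0$, the problem \eqref{eq:ode}, \eqref{eq:bc} has a solution $(E(\eps),u(\cdot,\eps))\in(-\infty,0)\times C^1[-b,b]$ which is analytic in $\eps$, including at $\eps=0$, and
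\[
 E(\eps)=-\ks^2+\mathcal O(\eps),\qquad \|u(\cdot,\eps)-\Us\|_{C^1[-b,b]}=\mathcal O(\eps).
\]
\item For $0<\eps<\eps_0$ there are $x_{\rm L}(\eps),x_{\rm R}(\eps)\in\R$ such that $e^{-iE(\eps)t}\psi(x,\eps)$ is a nonlinear bound state of NLS/GP, where
\begin{equation}\label{eq:psi}
 \psi(x,\eps)=\begin{cases}
 \sgn(\Us(-b))\;\mathcal S\big(x-x_{\rm L}(\eps);E(\eps)\big), & x<-b,\\[2pt]
 \sqrt\eps\;u(x,\eps), & |x|\le b,\\[2pt]
 \sgn(\Us(b))\;\mathcal S\big(x-x_{\rm R}(\eps);E(\eps)\big), & x>b.
 \end{cases}
\end{equation}
\item As $\eps\downarrow0$,
\begin{align*}
 x_{\rm R}(\eps)&=b+\frac1{\ks}\log\frac{|\Us(b)|}{2\sqrt2\,|\ks|}-\frac1{2\ks}\log\frac1\eps+\mathcal O\Big(\eps\log\frac1\eps\Big),\\
 x_{\rm L}(\eps)&=-b-\frac\sigma{\ks}\log\frac{|\Us(-b)|}{2\sqrt2\,|\ks|}+\frac\sigma{2\ks}\log\frac1\eps+\mathcal O\Big(\eps\log\frac1\eps\Big).
\end{align*}
Here $\sigma=+1$ for a bound state or scattering resonance pole, and $\sigma=-1$ for a transmission resonance.
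\end{enumerate}
\end{thm}

In \cite{TW} the formulas of part (3) are stated without error terms, and with $\ks$ for $|\ks|$ inside the logarithms. Additional non-degeneracy conditions are also imposed there. We do not need them; see Remark~\ref{rem:nd}.

The only outside result we use is the analytic implicit function theorem \cite[\S4.5]{BT}: if $\Phi(\xi,\mu)$ is an analytic map between real Banach spaces, $\Phi(\xi_0,\mu_0)=0$, and $D_\xi\Phi(\xi_0,\mu_0)$ is invertible, then the zeros of $\Phi$ near $(\xi_0,\mu_0)$ form the graph of an analytic map $\mu\mapsto\xi(\mu)$. Any shooting argument needs the next standard fact. We include its proof because $V$ is only integrable.

\begin{lem}\label{lem:ivp}
For $(\alpha,\beta,E,\eps)\in\R^4$ near any given point with $\eps=0$, equation \eqref{eq:ode} has a solution on $[-b,b]$ with $u(b)=\alpha$ and $u'(b)=\beta$, and $(\alpha,\beta,E,\eps)\mapsto u\in C^1[-b,b]$ is analytic.
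\end{lem}

\begin{proof}
The initial value problem is equivalent to
\[
 u(x)=\alpha+\beta(x-b)+\int_x^b(y-x)\big(V(y)-E-\eps u(y)^2\big)u(y)\,dy ,
\]
whose right side is a continuous polynomial map $C[-b,b]\times\R^4\to C^1[-b,b]$. At $\eps=0$ the equation is $(I-K)u=\alpha+\beta(x-b)$, and on $C[-b,b]$ the Volterra operator $K$ obeys $\|K^n\|\le(2b\|V-E\|_{L^1(-b,b)})^n/n!$. So $I-K$ is invertible, and the implicit function theorem gives $u$ as an analytic map into $C[-b,b]$. The equation itself then shows that it is analytic into $C^1[-b,b]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $(\kappa,c,\eps)$ near $(\ks,c_\star,0)$, deform the two tails in \eqref{eq:mode} to
\[
 L(x)=T(x+b;\,\sigma\kappa,\,c,\,\eps),\qquad R(x)=T(x-b;\,-\kappa,\,a,\,\eps).
\]
Let $u$ be the solution of \eqref{eq:ode} on $[-b,b]$, with $E=-\kappa^2$, which has the same Cauchy data as $R$ at $x=b$. It has the same Cauchy data as $L$ at $x=-b$ exactly when
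\[
 G(\kappa,c,\eps):=\begin{pmatrix}(u-L)'-\sigma\kappa\,(u-L)\\ u-L\end{pmatrix}\bigg|_{x=-b}
\]
vanishes. By \eqref{eq:T} and Lemma~\ref{lem:ivp}, $u$ and $G$ are analytic near $(\ks,c_\star,0)$.

At $\eps=0$ we have $u=ae^{\kappa b}f_+(\cdot,i\kappa)$ and $L=ce^{\sigma\kappa(x+b)}$. Hence, by \eqref{eq:wr},
\begin{equation}\label{eq:G0}
 G(\kappa,c,0)=\begin{pmatrix}\sigma a\,e^{(1+\sigma)\kappa b}\,m(i\kappa)\\[2pt] a\,e^{\kappa b}f_+(-b,i\kappa)-c\end{pmatrix}.
\end{equation}
This vanishes at $(\ks,c_\star)$, where $u=\Us$. Its Jacobian in $(\kappa,c)$ at that point is triangular. The first diagonal entry is non-zero because $i\ks$ is a simple zero of $m$, and the second is $-1$. The implicit function theorem therefore gives analytic functions $\kappa(\eps)$ and $c(\eps)$, $|\eps|<\eps_0$, with
\[
 G(\kappa(\eps),c(\eps),\eps)=0,\qquad \kappa(0)=\ks,\qquad c(0)=c_\star .
\]
Take $\eps_0$ so small that neither function vanishes. All three parts can now be read off.

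\subsubsection*{Parts 1 and 2}
Along this curve, $E(\eps)=-\kappa(\eps)^2$ and $u$ are analytic, and they equal $-\ks^2$ and $\Us$ at $\eps=0$. This gives the estimates in part (1). For $\eps>0$, let $\psi$ equal $\sqrt\eps\,L$, $\sqrt\eps\,u$ and $\sqrt\eps\,R$ on $x<-b$, $|x|\le b$ and $x>b$, respectively. The Cauchy data agree at $\pm b$, so $\psi$ is $C^1$. By Lemma~\ref{lem:T}, its outer pieces are the solitons in \eqref{eq:psi}. Thus $\psi$ solves \eqref{eq:stat}, and \eqref{eq:bc} follows from the identity in \eqref{eq:sol}. For $\eps=0$, \eqref{eq:bc} follows from \eqref{eq:mode}.

\subsubsection*{Part 3}
By \eqref{eq:TS}, the centers are exactly
\begin{equation}\label{eq:centers}
 x_{\rm R}(\eps)=b+\frac1{\kappa(\eps)}\log\frac{\sqrt\eps\,|a|}{2\sqrt2\,|\kappa(\eps)|},\qquad
 x_{\rm L}(\eps)=-b-\frac\sigma{\kappa(\eps)}\log\frac{\sqrt\eps\,|c(\eps)|}{2\sqrt2\,|\kappa(\eps)|}.
\end{equation}
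Substituting $\kappa(\eps)=\ks+\mathcal O(\eps)$ and $c(\eps)=c_\star+\mathcal O(\eps)$ completes the proof. \qed

\begin{rem}[The non-degeneracy conditions]\label{rem:nd}
This remark is not used in the proof. The conditions assumed in \cite{TW} can be written as
\[
 D_\star:=2\ks\int_{-b}^b\Us^2\,dx+\Us(b)^2+\sigma\,\Us(-b)^2\ne0 .
\]
They are equivalent to the simplicity of the zero $i\ks$. Indeed, let $m(i\ks)=0$, let $g(\kappa)$ be the first entry of \eqref{eq:G0}, and let $v=\partial_\kappa\big(ae^{\kappa b}f_+(\cdot,i\kappa)\big)$ at $\kappa=\ks$. Then $W[\Us,v]'=2\ks\Us^2$, while $W[\Us,v]$ equals $-a^2$ at $x=b$ and $c_\star g'(\ks)+\sigma c_\star^2$ at $x=-b$. Integration gives
\[
 D_\star=-c_\star\,g'(\ks)=-i\sigma\,a\,c_\star\,e^{(1+\sigma)\ks b}\,m'(i\ks).
\]
So either hypothesis may be used alone in Theorem~\ref{thm:main}. For a bound state pole $D_\star>0$, and both hold automatically.
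\end{rem}

\section{Bifurcation scenarios}\label{sec:scen}

The three scenarios of \cite{TW} differ in the number $n$ of ends of the line at which $\Us$ grows. By \eqref{eq:mode}, $n=0$ for a bound state pole, $n=1$ for a transmission resonance, and $n=2$ for a scattering resonance pole. Each growing tail is the flank of a distant soliton, and this accounts for the $L^2$ thresholds found in \cite{TW}.

\begin{cor}[$L^2$ thresholds]
Along the branch of Theorem~\ref{thm:main},
\[
 \int_\R\psi(x,\eps)^2\,dx=4n\,|\ks|+\mathcal O(\eps).
\]
\end{cor}

\begin{proof}
With $\delta=\eps c^2/(8\lambda^2)$, formula \eqref{eq:T} gives $\eps T^2=-\partial_y\big[4\lambda/(1+\delta e^{2\lambda y})\big]$. Hence the integral of $\eps T^2$ over $y>0$, or over $y<0$, is $4|\lambda|/(1+\delta)$ if $e^{\lambda y}$ grows on that half line, and $4|\lambda|\delta/(1+\delta)$ if it decays. For $L$ and $R$ we have $|\lambda|=|\ks|+\mathcal O(\eps)$ and $\delta=\mathcal O(\eps)$. The interval $[-b,b]$ contributes $\mathcal O(\eps)$.
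\end{proof}

\section{Discussion and future directions}\label{sec:disc}

The cubic nonlinearity entered the proof through one property: the tails of the linear mode deform smoothly in $\eps$ into localized solutions of the free equation. We close with one extension and two limitations.

\begin{enumerate}
\item \textbf{Power nonlinearities.} For $-|\psi|^{2p}\psi$ with $p>0$, put $\psi=\eps^{1/(2p)}u$ and replace \eqref{eq:T} by
\[
 c\,e^{\lambda y}\Big(1+\frac{\eps\,|c|^{2p}}{4(p+1)\lambda^2}\,e^{2p\lambda y}\Big)^{-1/p}.
\]
Formula \eqref{eq:G0} is unchanged, so the same argument produces a branch. It is analytic in $\eps$ for integer $p$, and $C^1$ in general.

\item \textbf{Threshold resonances.} The family \eqref{eq:T} is singular at $\lambda=0$. The case $\ks=0$, which is the subject of a separate result for even potentials in \cite{TW}, is not treated here.

\item \textbf{Potentials without compact support.} The explicit tails are available only where $V=0$. The question, posed in \cite{TW}, of which decay rates of $V$ permit these bifurcations would require a perturbed version of \eqref{eq:T}, with estimates that are uniform as the soliton recedes.
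\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation: An Introduction}, Princeton University Press, 2003.

\bibitem{CFL} X. Cabr\'e, E. Fontich and R. de la Llave, The parameterization method for invariant manifolds I: manifolds associated to non-resonant subspaces, \emph{Indiana Univ. Math. J.} 52 (2003), 283--328.

\bibitem{CMR} L. D. Carr, K. W. Mahmud and W. P. Reinhardt, Tunable tunneling: an application of stationary states of Bose--Einstein condensates in traps of finite depth, \emph{Phys. Rev. A} 64 (2001), 033603. arXiv:cond-mat/0102291.

\bibitem{DT} P. Deift and E. Trubowitz, Inverse scattering on the line, \emph{Comm. Pure Appl. Math.} 32 (1979), 121--251.

\bibitem{Hirota} R. Hirota, Exact envelope-soliton solutions of a nonlinear wave equation, \emph{J. Math. Phys.} 14 (1973), 805--809.

\bibitem{JW} R. K. Jackson and M. I. Weinstein, Geometric analysis of bifurcation and symmetry breaking in a Gross--Pitaevskii equation, \emph{J. Stat. Phys.} 116 (2004), 881--905.

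\bibitem{MJS} R. Marangell, C. K. R. T. Jones and H. Susanto, Localized standing waves in inhomogeneous Schr\"odinger equations, \emph{Nonlinearity} 23 (2010). arXiv:1002.3561.

\bibitem{MCMB} N. Moiseyev, L. D. Carr, B. A. Malomed and Y. B. Band, Transition from resonances to bound states in nonlinear systems: application to Bose--Einstein condensates, \emph{J. Phys. B} 37 (2004), L193--L200.

\bibitem{RW} H. A. Rose and M. I. Weinstein, On the bound states of the nonlinear Schr\"odinger equation with a linear potential, \emph{Physica D} 30 (1988), 207--218.

\bibitem{TW} J. C. Turner and M. I. Weinstein, Resonance-induced nonlinear bound states, arXiv:2510.19538 (2025).

\bibitem{TW2} J. C. Turner and M. I. Weinstein, Stability and instability analysis of resonance-induced nonlinear bound states, arXiv:2610.01875 (2026).

\bibitem{WMK} D. Witthaut, S. Mossmann and H. J. Korsch, Bound and resonance states of the nonlinear Schr\"odinger equation in simple model systems, \emph{J. Phys. A} 38 (2005). arXiv:quant-ph/0409199.

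\end{thebibliography}

\end{document}
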